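\documentclass{amsart}

\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\br}[1]{\langle #1 \rangle}
\def\O{\Omega}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[$H^s_x$ regularity by translation]
{$H^s_x$ regularity for the stationary Boltzmann equation in a convex domain: a short proof by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Kawagoe's theorem on the existence and fractional Sobolev regularity of near-Maxwellian solutions to the stationary cutoff Boltzmann equation with incoming data in a bounded convex $C^1$ domain. The solution is compared with its own translate. Their difference solves a linear equation on the intersection of two copies of the domain, and an elementary $L^2$ estimate, uniform over convex subdomains, bounds it by the change of the exit time. Neither velocity averaging nor compactness is used. The argument also improves the theorem: Lipschitz data give $H^{1-}_x$ regularity for all $-3<\gamma\le 1$, in place of $H^{((4+\gamma)/2)-}_x$ for very soft potentials.
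\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

Let $\O\subset\R^3$ be a bounded convex domain with $C^1$ boundary, outward unit normal $n$ and diameter $d$. Our subject is the problem
\[
\begin{cases}
v\cdot\nabla_x F=Q(F,F) &\mbox{ in } \O\times\R^3,\\
F=F_0 &\mbox{ on } \Gamma^-:=\{(z,v)\in\p\O\times\R^3 \mid n(z)\cdot v<0\},
\end{cases}
\]
with the collision operator
\[
Q(F,G)(v):=\int \bigl[F(v')G(v_*')-F(v)G(v_*)\bigr]\,d\mu,
\qquad
d\mu:=|v-v_*|^\g\, b(\cos\theta)\,d\omega\,dv_*.
\]
Here $v_*\in\R^3$, the unit vector $\omega$ has polar angle $\theta\in(0,\pi/2)$ and azimuth $\varphi$ about the axis $v_*-v$, $d\omega=\sin\theta\,d\theta\,d\varphi$, and
\[
v':=v+((v_*-v)\cdot\omega)\omega,\qquad v_*':=v_*-((v_*-v)\cdot\omega)\omega.
\]
We assume $-3<\g\le1$ and Grad's cutoff condition $0<b(\cos\theta)\le C\cos\theta$.

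Put $M:=\pi^{-3/2}e^{-|v|^2}$, $F=M+M^{1/2}f$ and $F_0=M+M^{1/2}f_0$. The problem becomes
\begin{equation} \label{BVP}
\begin{cases}
v\cdot\nabla_x f=Lf+\Gamma(f,f) &\mbox{ in } \O\times\R^3,\\
f=f_0 &\mbox{ on } \Gamma^-.
\end{cases}
\end{equation}
Writing $g_*$, $g'$, $g_*'$ for the values of $g$ at $v_*$, $v'$, $v_*'$, we have $L=-\nu+K$ and
\begin{gather*}
\nu:=\int M_*\,d\mu,\qquad
\Gamma(g_1,g_2):=\int M_*^{1/2}\,(g_1'g_{2*}'-g_1g_{2*})\,d\mu,\\
Kg:=\int M_*^{1/2}\bigl((M_*')^{1/2}g'+(M')^{1/2}g_*'-M^{1/2}g_*\bigr)\,d\mu.
\end{gather*}

The regularity of stationary solutions has mostly been studied under a curvature condition on $\p\O$. With positive Gaussian curvature and $0\le\g\le1$, I.~Chen, Chuang, Hsia and Su \cite{CCHS} obtained $H^{1-}_x$ regularity for the linearized problem by velocity averaging, and I.~Chen, Hsia and Kawagoe \cite{CHKFred} constructed $W^{1,p}$ solutions of \eqref{BVP} for $p<3$. Wu and Wang \cite{WW} proved existence and H\"older regularity for soft potentials. Without a curvature condition, I.~Chen, Hsia, Kawagoe and Su \cite{CHKS} proved $W^{1,p}$ regularity, $p<2$, for the linearized problem in small domains, and showed that $p=2$ can fail. The work closest to ours is that of Kawagoe \cite{Kaw}, who proved $H^s_x$ regularity for \eqref{BVP} in the present generality. Our aim is a simpler proof of his theorem.

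We use the function spaces of \cite{Kaw}. Let $\br v:=1+|v|$ and $w_{a,m}:=e^{a|v|^2}\br v^m$. For $p\in\{2,\infty\}$, the norm of $g$ in $L^p_{a,m}$ is the $L^p$ norm of $w_{a,m}g$. Throughout the article,
\[
0\le\a<1/2,\qquad \b>(3+\g)/2,\qquad w:=w_{\a,\b},
\]
and for an open set $D\subset\O$ we abbreviate
\[
Z(D):=L^\infty_{\a,\b}(D\times\R^3),\qquad E(D):=L^2_{\a,\g/2}(D\times\R^3),\qquad Z:=Z(\O).
\]
The condition on $\b$ says that $\br v^{\g/2-\b}\in L^2(\R^3)$, so $Z(D)$ embeds in $E(D)$. For $0<s_1\le1$ and $0<s<1$, the spaces $\cB^{s_1}_{\a,\b}(\Gamma^-)$ and $X^s_{\a,\b,\g}$ have the norms
\begin{align*}
\|f_0\|_{\cB^{s_1}_{\a,\b}}&:=\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}
+\sup_{\substack{(z_1,v),(z_2,v)\in\Gamma^-\\ z_1\ne z_2}} w(v)\frac{|f_0(z_1,v)-f_0(z_2,v)|}{|z_1-z_2|^{s_1}},\\
\|f\|_{X^s_{\a,\b,\g}}&:=\|f\|_Z+\bigl(\|f\|_{E(\O)}^2+[f]_s^2\bigr)^{1/2},
\end{align*}
where
\[
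[f]_s^2:=\int_{\R^3}\int_\O\int_\O\frac{|f(x,v)-f(y,v)|^2}{|x-y|^{3+2s}}\,w_{\a,\g/2}(v)^2\,dx\,dy\,dv.
\]

From now on $D$ denotes a nonempty open convex subset of $\O$. For $x\in D$ and $v\ne0$, set
\[
\tau_D(x,v):=\inf\{t>0\mid x-tv\notin D\},\qquad
S_Dg(x,v):=\int_0^{\tau_D(x,v)}e^{-\nu t}g(x-tv,v)\,dt.
\]
Let $\tau:=\tau_\O$, $q(x,v):=x-\tau(x,v)v$ and $Jf_0(x,v):=e^{-\nu\tau(x,v)}f_0(q(x,v),v)$. The equation $v\cdot\nabla_xf=Lf+\phi$ with incoming data $f_0$ is understood, as in \cite{Kaw}, in its integral form
\begin{equation} \label{IE}
f=Jf_0+S_\O(Kf+\phi)\quad\mbox{ a.e.\ in }\O\times\R^3.
\end{equation}
Thus $f$ solves \eqref{BVP} if it satisfies \eqref{IE} with $\phi=\Gamma(f,f)$.

\begin{theorem} \label{thm:main}
Let $\O$ be a bounded convex $C^1$ domain, $-3<\g\le1$, $0\le\a<1/2$ and $\b>(3+\g)/2$. There are $\delta_0,\delta_1>0$ such that the following holds whenever $\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}<\delta_0$.
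\begin{enumerate}
\item The problem \eqref{BVP} has exactly one solution $f$ with $\|f\|_Z\le\delta_1$.
\item If $f_0\in\cB^{s_1}_{\a,\b}(\Gamma^-)$ for some $0<s_1\le1$, then $f\in X^s_{\a,\b,\g}$ for every $0<s<s_1$, and $\|f\|_{X^s_{\a,\b,\g}}\le C_{s,s_1}\|f_0\|_{\cB^{s_1}_{\a,\b}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Kaw} assumes that $\|f_0\|_{\cB^{s_1}_{\a,\b}}$ is small and reaches $s<\min\{s_1,s_\g\}$, where $s_\g=\min\{1,(4+\g)/2\}$. Theorem \ref{thm:main} removes the restriction $s<s_\g$ and does not need the H\"older seminorm to be small. In both theorems uniqueness refers to small solutions. In \cite{Kaw} it is deduced from a contraction estimate on a small ball of $X^s_{\a,\b,\g}$, and here it holds on a ball of the larger space $Z$. Neither argument concerns large solutions.
\end{remark}

The proof in \cite{Kaw} rests on the smoothing effect of $S_\O K$. It needs derivative and H\"older bounds for the kernel of $K$, a velocity averaging lemma, the Fredholm alternative, and bootstraps in $L^p$ and in $H^s$. The exponent $s_\g$ is the limit of that smoothing. We use instead the fact that the equation commutes with translations in $x$, so that only the boundary can cause a loss of regularity. All we need to know about $L$ is that it is symmetric and nonpositive and that $K$ is dominated by a convolution.

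There are four steps. Constants $C,C_1,C_2,\dots$ depend only on $\O$, $b$, $\g$ and the exponents of the weights. In particular they do not depend on $D$, $\lambda$ or $h$ below. Further dependence is shown by a subscript. The first step is an a priori estimate that holds on all convex subdomains at once.

\begin{lemma} \label{lem:L2}
For $0\le\lambda\le1$ and $f\in E(D)$, we have
\[
\|f\|_{E(D)}\le C_1\|f-\lambda S_DKf\|_{E(D)}.
\]
\end{lemma}

In the second step we upgrade it to $L^\infty$, and obtain existence by continuation in $\lambda$.

\begin{lemma} \label{lem:Linfty}
If $f_0\in L^\infty_{\a,\b}(\Gamma^-)$ and $\br v^{-1}\phi\in Z$, then \eqref{IE} has a unique solution $f\in Z$, and
\[
\|f\|_Z\le C_2\bigl(\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}+\|\br v^{-1}\phi\|_Z\bigr).
\]
\end{lemma}

For $h\in\R^3$, write $g^h(x,v):=g(x+h,v)$ and $\O_h:=\O\cap(\O-h)$. The set $\O_h$ is convex, and it is empty if $|h|\ge d$. The third step is to apply Lemma \ref{lem:L2} to $f^h-f$ on $\O_h$.

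\begin{lemma} \label{lem:transl}
In Lemma \ref{lem:Linfty}, suppose also that $f_0\in\cB^{s_1}_{\a,\b}(\Gamma^-)$, and let $0<\sigma<s_1\le1$. Then, for all $h\in\R^3$,
\[
\|f^h-f\|_{E(\O_h)}\le C_3\|\br v^{-1}(\phi^h-\phi)\|_{E(\O_h)}
+C_\sigma\bigl(\|f_0\|_{\cB^{s_1}_{\a,\b}}+\|\br v^{-1}\phi\|_Z\bigr)|h|^\sigma.
\]
\end{lemma}

The fourth step controls the nonlinear term. It involves no derivatives.

\begin{lemma} \label{lem:bilinear}
Let $Y$ be either $Z(D)$ or $E(D)$. For $g_1\in Y$ and $g_2\in Z(D)$, we have
\[
\|\br v^{-1}\Gamma(g_1,g_2)\|_Y+\|\br v^{-1}\Gamma(g_2,g_1)\|_Y\le C_4\|g_1\|_Y\|g_2\|_{Z(D)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\delta_1:=1/(4C_4\max\{C_2,C_3\})$ and $\delta_0:=\delta_1/(2C_2)$. For $\|g\|_Z\le\delta_1$, let $\Phi(g)$ be the solution of \eqref{IE} with $\phi=\Gamma(g,g)$. We have
\begin{equation} \label{eq:diff}
\Gamma(g_1,g_1)-\Gamma(g_2,g_2)=\Gamma(g_1-g_2,g_1)+\Gamma(g_2,g_1-g_2),
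\end{equation}
so Lemmas \ref{lem:Linfty} and \ref{lem:bilinear} give, on this ball,
\[
\|\Phi(g)\|_Z\le C_2\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}+\tfrac14\|g\|_Z\le\delta_1,
\qquad
\|\Phi(g_1)-\Phi(g_2)\|_Z\le\tfrac12\|g_1-g_2\|_Z.
\]
Hence $\Phi$ has exactly one fixed point $f$ in the ball, and $\|f\|_Z\le2C_2\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}$. This is (1).

For (2), fix $\sigma\in(s,s_1)$ and use Lemma \ref{lem:transl} with $\phi=\Gamma(f,f)$. By \eqref{eq:diff} with $g_1=f^h$, $g_2=f$ and by Lemma \ref{lem:bilinear}, the first term on its right side is at most $\frac12\|f^h-f\|_{E(\O_h)}$. This is finite because $f\in Z$, so it can be absorbed, and
\[
\|f^h-f\|_{E(\O_h)}\le C_\sigma\|f_0\|_{\cB^{s_1}_{\a,\b}}|h|^\sigma.
\]
The substitution $y=x+h$ now yields
\[
[f]_s^2=\int_{|h|<d}\frac{\|f^h-f\|_{E(\O_h)}^2}{|h|^{3+2s}}\,dh
\le C_\sigma\|f_0\|_{\cB^{s_1}_{\a,\b}}^2\int_{|h|<d}|h|^{2(\sigma-s)-3}\,dh,
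\]
and the last integral converges.
\end{proof}

Several ingredients come from earlier work. Translating a solution to prove its regularity is Nirenberg's method from elliptic theory \cite{Nir}. Our bound for $K$ is a crude form of the computation of Grad \cite{Grad} and Caflisch \cite{Caf}. The $L^2$ theory of the linearized stationary problem is classical, see Maslova \cite{M}, and the Poincar\'e inequality along characteristics is a standard tool in linear transport theory \cite{MRS, ES}. That a bounded domain compensates for a soft collision frequency is used in \cite{DHWZ, DD, Kaw}. The passage from $L^2$ to $L^\infty$ is a version of the argument of Vidav \cite{Vid} and Guo \cite{Guo}, which was adapted to stationary problems in \cite{EGKM, DHWZ}; continuation in a parameter also appears in \cite{DHWZ}. The boundary integral that singles out the exponents $p<2$ occurs in \cite{GKTT, CHKS, Kaw}. What we add is the comparison on $\O_h$ through an estimate uniform in the subdomain, and the observation that crude collision bounds then suffice.

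Section \ref{sec:pre} collects the properties of $\nu$, $K$ and $S_D$. Lemmas \ref{lem:L2}, \ref{lem:Linfty}, \ref{lem:transl} and \ref{lem:bilinear} are proved in Sections \ref{sec:L2}, \ref{sec:Linfty}, \ref{sec:Hs} and \ref{sec:non}, respectively.

\section{Preliminaries} \label{sec:pre}

\subsection{Estimates for $\nu$ and $K$}

We use the standard collision symmetries \cite{CIP}. The energy $|v|^2+|v_*|^2$ equals $|v'|^2+|v_*'|^2$, and the measure $d\mu\,dv$ is invariant under replacing $(v,v_*,v',v_*')$ by $(v_*,v,v_*',v')$ or by $(v',v_*',v,v_*)$. We also have
\begin{equation} \label{est:nu}
C^{-1}\br v^\g\le\nu\le C\int M_*^{1/2}\,d\mu\le C\br v^\g.
\end{equation}
Indeed, for $c>0$ the integral $\int|v-v_*|^\g e^{-c|v_*|^2}dv_*$ is positive and continuous in $v$. For large $|v|$, the region $|v_*|\le|v|/2$ contributes an amount comparable to $|v|^\g$, and the rest is exponentially small.

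\begin{proposition} \label{prop:K}
Let $0\le a<1/2$ and $m\in\R$. There is a nonnegative $\kappa\in L^1(\R^3)$ such that
\[
w_{a,m}|Kg|\le\kappa*(w_{a,m}|g|),
\]
the convolution being in $v$. In particular, $K$ is bounded on $L^p_{a,m}$ for $p=2,\infty$.
\end{proposition}

\begin{proof}
By the cutoff condition, $d\mu\le C\,d\mu_0$ with $d\mu_0:=|v-v_*|^\g\cos\theta\,d\omega\,dv_*$. The substitution $(\theta,\varphi)\mapsto(\pi/2-\theta,\varphi+\pi)$ preserves $d\mu_0$ and exchanges $v'$ with $v_*'$. Therefore
\begin{equation} \label{est:K0}
|Kg|\le C\int(M_*M_*')^{1/2}|g'|\,d\mu_0+C\int_{\R^3}|v-u|^\g e^{-(|v|^2+|u|^2)/2}|g(u)|\,du.
\end{equation}

In the first integral, put $\xi:=v'-v$ and $\eta:=v_*'-v$, so that $v_*=v+\xi+\eta$. For fixed $\omega$ we have $\xi=|\xi|\omega$, $\eta\in\omega^\perp$ and $dv_*=d|\xi|\,d\eta$. Since $\cos\theta=|\xi|/|\xi+\eta|$,
\[
d\mu_0=|\xi|^{-1}|\xi+\eta|^{\g-1}\,d\eta\,d\xi,\qquad \xi\in\R^3,\quad \eta\in\xi^\perp.
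\]
Let $\vartheta:=(1-\g)/2\in[0,2)$. From $|\xi+\eta|^2\ge|\xi||\eta|$ we get $|\xi+\eta|^{\g-1}\le|\xi|^{-\vartheta}|\eta|^{-\vartheta}$. Write $u:=v'$, $v_\parallel:=v\cdot\omega$, $u_\parallel:=u\cdot\omega$ and $v_\perp:=v-v_\parallel\omega$. Then
\[
|v_*|^2+|v_*'|^2=u_\parallel^2+v_\parallel^2+2|v_\perp+\eta|^2,
\qquad
\int_{\xi^\perp}|\eta|^{-\vartheta}e^{-|v_\perp+\eta|^2}\,d\eta\le C,
\]
where the bound is uniform because $0\le\vartheta<2$. So the first integral in \eqref{est:K0} is at most
\[
C\int_{\R^3}|v-u|^{-1-\vartheta}e^{-(v_\parallel^2+u_\parallel^2)/2}|g(u)|\,du.
\]

Let $P$ denote $v_\parallel^2+u_\parallel^2$ in this integral, and $|v|^2+|u|^2$ in the second integral of \eqref{est:K0}. In both cases $|v|^2-|u|^2\le P$ and $|v-u|^2\le2P$. Hence
\[
\frac{w_{a,m}(v)}{w_{a,m}(u)}\,e^{-P/2}\le\br{v-u}^{|m|}e^{-(1-2a)|v-u|^2/4},
\]
and we may take $\kappa(\xi):=C(|\xi|^{-1-\vartheta}+|\xi|^\g)\br\xi^{|m|}e^{-(1-2a)|\xi|^2/4}$. This function is integrable, and Young's inequality gives the last assertion.
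\end{proof}

\begin{proposition} \label{prop:A}
For $0\le\lambda\le1$, let $A:=\nu-\lambda K$. With the norm and inner product of $L^2(D\times\R^3)$, every $g\in L^2_{0,1}(D\times\R^3)$ satisfies
\[
\|\br v^{-1}Ag\|^2\le C(Ag,g).
\]
\end{proposition}

\begin{proof}
By \eqref{est:nu} and Proposition \ref{prop:K}, $\|Ag\|\le C\|\br vg\|$. For bounded compactly supported $g_1,g_2$, put $\psi_j:=M^{-1/2}g_j$. The collision symmetries give the usual identity
\[
-(Lg_1,g_2)=\frac14\iiint MM_*\prod_{j=1}^2(\psi_j'+\psi_{j*}'-\psi_j-\psi_{j*})\,d\mu\,dv\,dx.
\]
By density, the form of $A=(1-\lambda)\nu-\lambda L$ is symmetric and nonnegative on $L^2_{0,1}$. The Cauchy--Schwarz inequality for this form, with $\tilde g:=\br v^{-2}Ag$, gives
\[
\|\br v^{-1}Ag\|^4=(Ag,\tilde g)^2\le(Ag,g)(A\tilde g,\tilde g)\le C(Ag,g)\|\br v^{-1}Ag\|^2. \qedhere
\]
\end{proof}

\subsection{Property of $S_D$}

\begin{proposition} \label{prop:S}
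For $p\in\{2,\infty\}$ and $v\ne0$, we have
\[
\|S_Dg(\cdot,v)\|_{L^p(D)}\le C\br v^{-1}\|g(\cdot,v)\|_{L^p(D)}.
\]
Consequently, for $0\le a<1/2$ and $m\in\R$, both $S_D$ and $S_DK$ map $L^p_{a,m}(D\times\R^3)$ to $L^p_{a,m+1}(D\times\R^3)$, with norms bounded independently of $D$.
\end{proposition}

\begin{proof}
Extend $g$ by zero outside $D$. Since $\tau_D\le d/|v|$, Minkowski's inequality bounds the left side by $\|g(\cdot,v)\|_{L^p(D)}$ times
\[
\int_0^{d/|v|}e^{-\nu t}\,dt\le\min\{1/\nu,\ d/|v|\}\le C\br v^{-1}.
\]
The statement on $S_DK$ follows from Proposition \ref{prop:K}.
\end{proof}

\section{$L^2$ estimate} \label{sec:L2}

We start without weights. In this section $\|\cdot\|$ is the norm of $L^2(D\times\R^3)$.

\begin{proposition} \label{prop:energy}
Let $0\le\lambda\le1$. If $g,\phi\in L^2(D\times\R^3)$ satisfy $g=S_D(\lambda Kg+\phi)$, then $\|g\|\le C\|\phi\|$.
\end{proposition}

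\begin{proof}
By Proposition \ref{prop:S}, $g\in L^2_{0,1}$. For a.e.\ $v$ and a.e.\ chord $\{z+tv\mid 0<t<\ell\}$ of $D$, the function $G(t):=g(z+tv,v)$ belongs to $H^1(0,\ell)$, vanishes at $t=0$, and has derivative $\dot G(t)=(\phi-Ag)(z+tv,v)$. Thus
\[
\int_0^\ell G\dot G\,dt\ge0,\qquad \|G\|_{L^2(0,\ell)}\le\ell\,\|\dot G\|_{L^2(0,\ell)},\qquad \ell\le d/|v|.
\]
We integrate over the parallel chords by Fubini's theorem, which needs no regularity of $\p D$, and then over $v$. The result is
\[
(Ag,g)\le(\phi,g),\qquad \bigl\||v|\br v^{-1}g\bigr\|\le d\,\|\br v^{-1}(\phi-Ag)\|.
\]
With Proposition \ref{prop:A}, these two inequalities give
\begin{equation} \label{est:fast}
\bigl\||v|\br v^{-1}g\bigr\|\le C\|\phi\|+C\|\phi\|^{1/2}\|g\|^{1/2}.
\end{equation}

It remains to control small velocities. Let $\chi$ be the indicator function of $\{|v|<\e\}$, and take $\kappa$ from Proposition \ref{prop:K} with $a=m=0$. Splitting $Kg=K\chi g+K(1-\chi)g$ in the equation, we obtain
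\[
\|\chi g\|\le C\|\chi Kg\|+C\|\phi\|
\le C\|\kappa\|_{L^1(\{|\xi|<2\e\})}\|\chi g\|+C\|(1-\chi)g\|+C\|\phi\|.
\]
Fix $\e$ so small that the coefficient of $\|\chi g\|$ on the right is at most $1/2$. Since \eqref{est:fast} controls $\|(1-\chi)g\|$, we get $\|g\|\le C\|\phi\|+C\|\phi\|^{1/2}\|g\|^{1/2}$, and hence $\|g\|\le C\|\phi\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Let $T:=\lambda S_DK$ and $r:=f-Tf$. By Proposition \ref{prop:S}, $T$ gains one power of $\br v$. As $\g/2+2>0$, the operator $T^2$ maps $E(D)$ boundedly into $L^2(D\times\R^3)$. The function $g:=T^3f$ is therefore in $L^2$, and
\[
g=T(g+T^2r),\qquad f=r+Tr+T^2r+g.
\]
Proposition \ref{prop:energy} with $\phi=\lambda KT^2r$ gives $\|g\|\le C\|r\|_{E(D)}$. Let $\chi_R$ be the indicator function of $\{|v|\le R\}$. The weight is bounded on this set, so
\[
\|\chi_Rf\|_{E(D)}\le C_R\|r\|_{E(D)}.
\]
On its complement, $f=r+Tf$ and Proposition \ref{prop:S} give
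\[
\|(1-\chi_R)f\|_{E(D)}\le\|r\|_{E(D)}+CR^{-1}\|f\|_{E(D)}.
\]
Add the two estimates and take $R=2C$.
\end{proof}

\section{$L^2$-$L^\infty$ estimate} \label{sec:Linfty}

\begin{proposition} \label{prop:Linfty}
For $0\le\lambda\le1$ and $f\in Z$, we have $\|f\|_Z\le C\|f-\lambda S_\O Kf\|_Z$.
\end{proposition}

\begin{proof}
Let $r:=f-\lambda S_\O Kf$ and $N:=\|f\|_Z$. Define $\rho(x):=\|f(x,\cdot)\|_{L^2_{\a,\g/2}(\R^3)}$ in $\O$ and $\rho:=0$ elsewhere. Then $\|\rho\|_{L^\infty}\le CN$, and by Lemma \ref{lem:L2},
\begin{equation} \label{est:rho2}
\|\rho\|_{L^2}=\|f\|_{E(\O)}\le C\|r\|_Z.
\end{equation}

Take $\kappa$ from Proposition \ref{prop:K} for the weight $w$. Given $\e>0$, dominated convergence provides $R\ge1/\e$ with $\|(\kappa-R\chi_R)_+\|_{L^1}\le\e$, where $\chi_R$ is again the indicator function of the ball of radius $R$. For $|v|\le R$, it follows that
\[
w|Kf|(x,v)\le\e N+R\int_{|u|\le2R}w(u)|f(x,u)|\,du\le\e N+C_\e\rho(x).
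\]
For $|v|>R$, Proposition \ref{prop:S} gives $w|S_\O Kf|\le C\e N$. Therefore, for a.e.\ $(x,v)$,
\begin{equation} \label{est:point}
w|f|(x,v)\le\|r\|_Z+C\e N+C_\e\int_0^{\tau(x,v)}e^{-\nu t}\rho(x-tv)\,dt.
\end{equation}

We use \eqref{est:point} twice. First, take the supremum with one fixed small $\e$. This gives
\begin{equation} \label{est:N}
N\le2\|r\|_Z+C\|\rho\|_{L^\infty}.
\end{equation}
Second, for arbitrary $\e$, multiply \eqref{est:point} by $\br v^{\g/2-\b}\in L^2\cap L^\infty(\R^3)$ and take the $L^2$ norm in $v$. Split the $t$ integral at $t_0>0$. The part $t<t_0$ is at most $Ct_0N$. For $t>t_0$, use Minkowski's inequality and
\[
\Bigl(\int_{\R^3}\rho(x-tv)^2\,dv\Bigr)^{1/2}=t^{-3/2}\|\rho\|_{L^2}.
\]
We obtain
\[
\|\rho\|_{L^\infty}\le C\|r\|_Z+(C\e+C_\e t_0)N+C_\e t_0^{-1/2}\|\rho\|_{L^2}.
\]
Insert this and \eqref{est:rho2} into \eqref{est:N}. Choosing first $\e$ and then $t_0$ small, we absorb the term with $N$.
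\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Linfty}]
If $I-\lambda_0S_\O K$ is invertible on $Z$ for some $\lambda_0\in[0,1]$, then Proposition \ref{prop:Linfty} bounds its inverse independently of $\lambda_0$. By the Neumann series, $I-\lambda S_\O K$ is then invertible for $|\lambda-\lambda_0|\le c$, with $c>0$ independent of $\lambda_0$. Starting from $\lambda_0=0$, we reach $\lambda=1$ in finitely many steps. The unique solution of \eqref{IE} is thus $f=(I-S_\O K)^{-1}(Jf_0+S_\O\phi)$. The estimate follows from $\|Jf_0\|_Z\le\|f_0\|_{L^\infty_{\a,\b}(\Gamma^-)}$ and Proposition \ref{prop:S}.
\end{proof}

\section{$H^s_x$ regularity} \label{sec:Hs}

The only geometric input is the following bound on the exit time.

\begin{proposition} \label{prop:tau}
For $0<\sigma<1$ and $h\in\R^3$, we have
\[
\int_{S^2}\int_{\O_h}|\tau(x+h,e)-\tau(x,e)|^{2\sigma}\,dx\,de\le C_\sigma|h|^{2\sigma}.
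\]
\end{proposition}

\begin{proof}
By H\"older's inequality we may assume $2\sigma\ge1$. Fix $e\in S^2$. For $x\in\O$, convexity shows that $z=q(x,e)$ is the only boundary point on the ray $\{x-te\mid t>0\}$, and that $n(z)\cdot e<0$. By the implicit function theorem, $\tau(\cdot,e)\in C^1(\O)$ and $\nabla_x\tau=n(z)/(n(z)\cdot e)$. In the coordinates $x=z+te$ we have $dx=|n(z)\cdot e|\,dt\,d\Sigma(z)$ and $0<t<d$, where $\Sigma$ is the surface measure on $\p\O$. Hence
\begin{align*}
\int_{S^2}\int_\O|\nabla_x\tau(x,e)|^{2\sigma}\,dx\,de
&\le d\int_{\p\O}\int_{S^2}|n(z)\cdot e|^{1-2\sigma}\,de\,d\Sigma(z)\\
&=4\pi d\,\Sigma(\p\O)\int_0^1t^{1-2\sigma}\,dt<\infty.
\end{align*}
For $x\in\O_h$ the segment $[x,x+h]$ lies in $\O$, so Jensen's inequality gives
\[
|\tau(x+h,e)-\tau(x,e)|^{2\sigma}\le|h|^{2\sigma}\int_0^1|\nabla_x\tau(x+th,e)|^{2\sigma}\,dt.
\]
Integration in $x$ and $e$ finishes the proof.
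\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transl}]
We may assume that $D:=\O_h$ is nonempty. Put
\[
G:=Kf+\phi,\qquad N:=\|f_0\|_{\cB^{s_1}_{\a,\b}}+\|\br v^{-1}\phi\|_Z.
\]
By Lemma \ref{lem:Linfty} and Proposition \ref{prop:K}, $w|G|\le CN\br v$. On $D$ we have $\tau_D=\min\{\tau,\tau^h\}$. Subtracting \eqref{IE} at $x$ from \eqref{IE} at $x+h$, we find
\begin{equation} \label{eq:transl}
(I-S_DK)(f^h-f)=S_D(\phi^h-\phi)+r\quad\mbox{ in }D\times\R^3,
\end{equation}
where
\[
r:=(Jf_0)^h-Jf_0+\int_{\tau_D}^{\tau^h}e^{-\nu t}G(x+h-tv,v)\,dt-\int_{\tau_D}^{\tau}e^{-\nu t}G(x-tv,v)\,dt.
\]

Let $e:=v/|v|$ and $\Delta(x,e):=|h|+|\tau(x+h,e)-\tau(x,e)|\le2d$. Since $\tau(x,v)=\tau(x,e)/|v|$ and $q(x,v)=x-\tau(x,e)e$,
\[
|q^h-q|\le\Delta,\qquad |\tau^h-\tau|\le\Delta/|v|.
\]
Both $(q,v)$ and $(q^h,v)$ belong to $\Gamma^-$, and $|e^{-\nu\tau^h}-e^{-\nu\tau}|\le\nu|\tau^h-\tau|$ with $\nu\le C\br v$. Therefore
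\[
w|r|\le N|q^h-q|^{s_1}+CN\br v|\tau^h-\tau|\le CN\frac{\br v}{|v|}\Delta^\sigma.
\]
In polar coordinates $v=\varrho e$, the factor $|v|^{-2}$ cancels the Jacobian, and Proposition \ref{prop:tau} yields
\[
\|r\|_{E(D)}^2\le CN^2\int_0^\infty(1+\varrho)^{2+\g-2\b}\,d\varrho\int_{S^2}\int_D\Delta^{2\sigma}\,dx\,de
\le C_\sigma N^2|h|^{2\sigma}.
\]
The $\varrho$ integral converges because $2\b>3+\g$. Finally, $f^h-f\in Z(D)\subset E(D)$, so we may apply Lemma \ref{lem:L2} to \eqref{eq:transl}. Proposition \ref{prop:S} bounds the term $S_D(\phi^h-\phi)$, and the lemma follows.
\end{proof}

\section{Bilinear estimate} \label{sec:non}

\begin{proof}[Proof of Lemma \ref{lem:bilinear}]
Let $W$ be either $w$ or $e^{\a|v|^2}$, and put $G_j:=W|g_j|$. Since $\a\ge0$, $\b>0$ and $|v|^2\le|v'|^2+|v_*'|^2$, we have $W\le W'W_*'$ and $W\le WW_*$. Hence
\begin{equation} \label{est:Gamma}
W|\Gamma(g_1,g_2)|\le\int M_*^{1/2}\,(G_1'G_{2*}'+G_1G_{2*})\,d\mu.
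\end{equation}
For $W=w$, the estimate \eqref{est:nu} and $\g\le1$ settle the case $Y=Z(D)$.

For $Y=E(D)$, take $W=e^{\a|v|^2}$ and fix $x$. The function
\[
\Lambda:=(1+|v|^2+|v_*|^2)^{\g-1}
\]
is unchanged by collisions. As $\g\le1$, it satisfies
\[
\Lambda\ge\br v^{2\g-2}\br{v_*}^{2\g-2}\ge C^{-1}\br v^{2\g-2}M_*^{1/2}.
\]
Apply the Cauchy--Schwarz inequality and \eqref{est:nu} to \eqref{est:Gamma}, and then use the invariance of $d\mu\,dv$:
\begin{align*}
\int_{\R^3}\br v^{\g-2}W^2|\Gamma(g_1,g_2)|^2\,dv
&\le C\iint\Lambda\,\bigl((G_1'G_{2*}')^2+(G_1G_{2*})^2\bigr)\,d\mu\,dv\\
&\le C\iint\Lambda\,|v-v_*|^\g\,G_1(v)^2G_2(v_*)^2\,dv_*\,dv.
\end{align*}
The last expression is symmetric in $g_1$ and $g_2$, so it bounds the same integral for $\Gamma(g_2,g_1)$. Since $G_2\le\|g_2\|_{Z(D)}\br v^{-\b}$, it is enough to show
\[
\int_{\R^3}\Lambda\,|v-v_*|^\g\br{v_*}^{-2\b}\,dv_*\le C\br v^\g
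\]
and then to integrate in $x$.

If $\g\ge0$, this follows from $\Lambda\le1$, $|v-v_*|\le\br v\br{v_*}$ and $\g-2\b<-3$. If $\g<0$, then $\Lambda\le C\br v^\g$, and $|v-v_*|^\g\br{v_*}^{-2\b}\le|u|^\g\br u^{-2\b}$, where $u$ is the shorter of the vectors $v_*$ and $v-v_*$. The integral is therefore at most $C\br v^\g\int_{\R^3}|u|^\g\br u^{-2\b}\,du$, and this last integral converges because $\g>-3$ and $\g-2\b<-3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Caf} Caflisch, R.~E.: The Boltzmann equation with a soft potential. I. Linear, spatially-homogeneous, \textit{Comm. Math. Phys.} 74 (1980), 71--95.

\bibitem{CIP} Cercignani, C.; Illner, R.; Pulvirenti, M.: \textit{The mathematical theory of dilute gases}, Springer, New York (1994).

\bibitem{CCHS} Chen, I-K.; Chuang, P.-H.; Hsia, C.-H.; Su, J.-K.: A revisit of the velocity averaging lemma: on the regularity of stationary Boltzmann equation in a bounded convex domain, \textit{J. Stat. Phys.} 189 (2022), Paper No. 17.

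\bibitem{CHKFred} Chen, I-K.; Hsia, C.-H.; Kawagoe, D.: On the existence and regularity of weakly nonlinear stationary Boltzmann equations: a Fredholm alternative approach, arXiv:2501.02419.

\bibitem{CHKS} Chen, I-K.; Hsia, C.-H.; Kawagoe, D.; Su, J.-K.: Geometric effects on $W^{1,p}$ regularity of the stationary linearized Boltzmann equation, \textit{Indiana Univ. Math. J.} 74 (2025), 1749--1791.

\bibitem{DD} Deng, D.; Duan, R.: Spectral gap formation to kinetic equations with soft potentials in bounded domain, \textit{Comm. Math. Phys.} 397 (2023); arXiv:2105.00901.

\bibitem{DHWZ} Duan, R.; Huang, F.; Wang, Y.; Zhang, Z.: Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas, \textit{Arch. Ration. Mech. Anal.} 234 (2019), 925--1006.

\bibitem{ES} Egger, H.; Schlottbom, M.: Stationary radiative transfer with vanishing absorption, \textit{Math. Models Methods Appl. Sci.} 24 (2014), 973--990.

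\bibitem{EGKM} Esposito, R.; Guo, Y.; Kim, C.; Marra, R.: Non-isothermal boundary in the Boltzmann theory and Fourier law, \textit{Comm. Math. Phys.} 323 (2013), 177--239.

\bibitem{Grad} Grad, H.: Asymptotic theory of the Boltzmann equation, II, in \textit{Rarefied Gas Dynamics}, Vol. I, Academic Press, New York (1963), 26--59.

\bibitem{Guo} Guo, Y.: Decay and continuity of the Boltzmann equation in bounded domains, \textit{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{GKTT} Guo, Y.; Kim, C.; Tonon, D.; Trescases, A.: Regularity of the Boltzmann equation in convex domains, \textit{Invent. Math.} 207 (2017), 115--290.

\bibitem{Kaw} Kawagoe, D.: $H^s_x$ regularity of solutions to the stationary Boltzmann equation with the incoming boundary condition, arXiv:2507.18211.

\bibitem{MRS} Manteuffel, T.~A.; Ressel, K.~J.; Starke, G.: A boundary functional for the least-squares finite-element solution of neutron transport problems, \textit{SIAM J. Numer. Anal.} 37 (2000), 556--586.

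\bibitem{M} Maslova, N.~B.: \textit{Nonlinear evolution equations: kinetic approach}, World Scientific, Singapore (1993).

\bibitem{Nir} Nirenberg, L.: Remarks on strongly elliptic partial differential equations, \textit{Comm. Pure Appl. Math.} 8 (1955), 649--675.

\bibitem{Vid} Vidav, I.: Spectra of perturbed semigroups with applications to transport theory, \textit{J. Math. Anal. Appl.} 30 (1970), 264--279.

\bibitem{WW} Wu, K.-C.; Wang, K.-H.: H\"older regularity of solutions of the steady Boltzmann equation with soft potentials, \textit{J. Funct. Anal.} 289 (2025), no. 11; arXiv:2409.12513.

\end{thebibliography}
\end{document}
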